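\documentclass[reqno, 11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title{A Short Proof of the Multi-Body Dobrushin--Sokal Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neumann recently extended the Dobrushin--Sokal criterion for the absolute
convergence of Mayer series to lattice gases with complex multi-body
interactions. We give a short proof of this theorem, with the same hypothesis
and the same bounds. Each factor in the criterion is the norm of a
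multiplication operator on a weighted $\ell^1$-space of observables. Given this
observation, the theorem follows from the Kirkwood--Salsburg equation by one
induction on the order of the expansion. No hypergraph expansions, partition
schemes or boundary conditions are needed. The same induction gives the
accompanying criterion for the polymer expansion.

\bigskip

\noindent \emph{Mathematics Subject Classification}: 82B20 (05C65).

\medskip

\noindent \emph{Keywords}: Lattice gas; multi-body interactions; Mayer series;
Kirkwood--Salsburg equation; polymer expansion.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the convergence of cluster expansions for lattice gases in
which any finite set of particles may interact. Its purpose is to give an
elementary proof of the criterion established by Neumann in \cite{neumann-ii}.
The results are Neumann's, and our contribution is the proof.

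For repulsive pair interactions, the criterion goes back to Dobrushin
\cite{dobrushin} and Sokal \cite{sokal}, see also \cite{scott-sokal}. Multi-body
lattice gases were treated early on by Gallavotti and Miracle-Sol\'e
\cite{gallavotti-miracle-sole}, under a summability assumption that excludes
hard-core interactions. For the latter, zero-free polydiscs of the partition
function were found by Galvin et al.\ \cite{galvin-et-al} and by Bencs and Buys
\cite{bencs-buys}. Neumann then formulated one condition covering arbitrary
complex interactions, and showed that it implies zero-freeness \cite{neumann-i}
and, more strongly, absolute convergence of the Mayer series \cite{neumann-ii}.

We know of two methods for exploiting this condition. The first follows Bencs
and Buys and is used in \cite{neumann-i} for zero-freeness. It passes through a
family of modified interactions, each of which must be shown to inherit the
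condition. The second appears in both papers and is the one that yields
convergence in \cite{neumann-ii}. It expands the Kirkwood--Salsburg kernel into
spanning hypergraphs and resums them with a partition scheme. Both methods work
with correlations under arbitrary finite boundary conditions.

Our proof never computes the kernel. The Boltzmann weight of an added particle is
a product with one factor for each bond containing it. We let these factors act
on observables by multiplication. In a suitable weighted $\ell^1$-norm, the
operator norm of one factor is found by distinguishing two cases, and it is
exactly the maximum that appears in Neumann's condition. The product of these
maxima therefore bounds the whole weight. What remains is the classical induction
on the order of the expansion, cf.\ \cite{penrose, ruelle, bfp,
jansen-kolesnikov}, carried out in one fixed finite volume with one fixed
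interaction.

Section~\ref{sec:results} fixes the notation, states the results and compares the
proofs. Section~\ref{sec:prelims} contains the operator norm bound and the
Kirkwood--Salsburg equation. Section~\ref{sec:proofs} begins with the induction,
which completes the proof of Theorem~\ref{thm:main} without using any outside
result. It then derives the bounds on partition functions and the criterion for
the polymer expansion.

\section{Setup and main results} \label{sec:results}

\subsection{The lattice gas and its Mayer series}

Let $\X$ be a finite or countable set of sites. We write $X \Subset \X$ for finite
subsets and $\mathbf N(\Lambda)$ for the set of finitely supported multi-indices
$\mathbf n = (n_x)_{x \in \Lambda} \in \N_0^\Lambda$. As usual,
$|\mathbf n| = \sum_x n_x$, $\mathbf n! = \prod_x n_x!$ and
$a^{\mathbf n} = \prod_x a(x)^{n_x}$, and $\delta_x$ is the unit multi-index at
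$x$. Finite sets are identified with their indicators, so
$a^X = \prod_{x \in X} a(x)$. We often write $x$ for $\{x\}$.

As in \cite{neumann-ii}, the interaction is \emph{simple}: configurations with two
particles on one site have weight zero. The model is thus specified by an
arbitrary \emph{potential} $V(X) \in \C \cup \{+\infty\}$ on the non-empty sets
$X \Subset \X$. With $\e^{-\infty} = 0$, its \emph{Mayer function} and
\emph{Boltzmann factor} are
\[
  f(X) := \e^{-V(X)} - 1 \quad \text{and} \quad
  \kappa(X) := \prod_{\varnothing \neq S \subset X} (1 + f(S)).
\]
The \emph{partition function} and the \emph{Mayer series} are the formal power
series
\[
  Z(t) := \sum_{X \Subset \X} t^X \kappa(X) \quad \text{and} \quad
  M(t) := \log Z(t)
  = \sum_{\mathbf n \in \mathbf N(\X)} \frac{t^{\mathbf n}}{\mathbf n!}
    \varphi(\mathbf n)
\]
in commuting variables $t = (t_x)_{x \in \X}$. The last equality defines the
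\emph{Ursell function} $\varphi$. We will not need its description as a sum over
connected hypergraphs. The one-point \emph{correlation} of $x \in \X$ is
\begin{equation} \label{eq:rho}
  \rho(x, t) := \frac{\partial M}{\partial t_x}(t)
  = \frac{1}{Z(t)} \frac{\partial Z}{\partial t_x}(t)
  = \sum_{\mathbf n \in \mathbf N(\X)} \frac{t^{\mathbf n}}{\mathbf n!}
    \varphi(\delta_x + \mathbf n).
\end{equation}
For $\Lambda \subset \X$, the series $Z_\Lambda$, $M_\Lambda$ and $\rho_\Lambda$
arise from $Z$, $M$ and $\rho$ by setting $t_y = 0$ for all $y \notin \Lambda$. If
$x \notin \Lambda$, then $\widehat z_\Lambda(x, t) := t_x \rho_\Lambda(x, t)$ is
called the \emph{effective activity} of $x$. We reserve the letter $t$ for formal
variables and write $z : \X \to \C$ for a numerical \emph{activity}.

\subsection{The Dobrushin--Sokal criterion}

Fix $\alpha : \X \to [0, \infty)$ and put $r := \frac{\alpha}{1 + \alpha}$. For
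$x \in \X$, let
\begin{equation} \label{eq:Gamma}
  \Gamma_\alpha(x) := \prod_{X \Subset \X : x \in X}
  \max\{|\e^{-V(X)}|,\ 1 + |f(X)| \alpha^S
  \mid \varnothing \neq S \subset X \setminus \{x\}\}.
\end{equation}
The factor with $X = \{x\}$ is $|\e^{-V(x)}|$ and all others are at least $1$. The
product is therefore defined in $[0, \infty]$, with the convention
$0 \cdot \infty = 0$ used throughout.

\begin{theorem}[{\cite[Theorem~2.1]{neumann-ii}}] \label{thm:main}
Assume that the activity $z : \X \to \C$ obeys
\begin{equation} \label{eq:criterion}
  |z(x)| \, \Gamma_\alpha(x) \leq r(x) \quad \text{for all } x \in \X.
\end{equation}
Then every site $x \in \X$ satisfies
\begin{equation} \label{eq:bound-r}
  \sup_{\Lambda \subset \X \setminus \{x\}} |\widehat z_\Lambda(x, z)|
  \leq \sum_{\mathbf n \in \mathbf N(\X \setminus \{x\})}
  \frac{|z|^{\delta_x + \mathbf n}}{\mathbf n!} |\varphi(\delta_x + \mathbf n)|
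  \leq r(x) < 1
\end{equation}
and
\begin{equation} \label{eq:bound-alpha}
  \sup_{\Lambda \subset \X} |z(x) \rho_\Lambda(x, z)|
  \leq \sum_{\mathbf n \in \mathbf N(\X)}
  \frac{|z|^{\delta_x + \mathbf n}}{\mathbf n!} |\varphi(\delta_x + \mathbf n)|
  \leq \alpha(x) < \infty.
\end{equation}
\end{theorem}

A set $\Lambda \subset \X$ is \emph{$r$-finite} if
$\sum_{x \in \Lambda} r(x) < \infty$. For such sets, the products
$(1 \pm r)^\Lambda = \prod_{x \in \Lambda} (1 \pm r(x))$ lie in $(0, \infty)$.

\begin{cor}[{\cite[Corollary~2.2]{neumann-ii}}] \label{cor:main}
If \eqref{eq:bound-r} holds at every site and $\Lambda \subset \X$ is $r$-finite,
then $Z_\Lambda(z) = \exp(M_\Lambda(z)) \neq 0$, with
\begin{gather*}
  (1 - r)^\Lambda \leq |Z_\Lambda(z)|
  \leq \sum_{X \Subset \Lambda} |z|^X |\kappa(X)| \leq (1 + r)^\Lambda, \\
  |M_\Lambda(z)| \leq \sum_{\mathbf n \in \mathbf N(\Lambda)}
  \frac{|z|^{\mathbf n}}{\mathbf n!} |\varphi(\mathbf n)|
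  \leq - \sum_{x \in \Lambda} \log(1 - r(x)).
\end{gather*}
\end{cor}

\subsection{The polymer expansion}

Let $\P(\Lambda)$ be the set of \emph{polymers} in $\Lambda$, that is, of its
non-empty finite subsets. For polymer activities $w$, the polymer partition
function and its formal logarithm are
\[
  \Xi_\Lambda(w) := \sum_{\mathfrak p} \prod_{P \in \mathfrak p} w(P)
  \quad \text{and} \quad
  \Omega_\Lambda(w) = \sum_{\mathbf n \in \mathbf N(\P(\Lambda))}
  \frac{w^{\mathbf n}}{\mathbf n!} \varphi_\P(\mathbf n),
\]
where $\mathfrak p$ ranges over the finite families of pairwise disjoint polymers
in $\Lambda$. Our method also covers the second main result of \cite{neumann-ii}.

\begin{theorem}[{\cite[Theorem~2.4]{neumann-ii}}] \label{thm:polymer}
Assume that $V(x) = 0$ and $z(x) \neq -1$ for all $x \in \X$, and that some
$A : \X \to [0, \infty)$ satisfies, pointwise,
\begin{equation} \label{eq:criterion-polymer}
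  |\tfrac{z}{1+z}| \, ((1 + A) \Gamma_A - A) \leq A \quad \text{and} \quad
  A (1 - 1/\Gamma_A) \leq \alpha.
\end{equation}
Put $w(P) := (\frac{z}{1+z})^P \varphi(P) \one_{\{|P| \geq 2\}}$. If
$\Lambda \subset \X$ is $r$-finite, then
$\Xi_\Lambda(w) = \exp(\Omega_\Lambda(w)) \neq 0$, with
\begin{gather*}
  (1 - r)^\Lambda \leq \Xi_\Lambda(-|w|) \leq |\Xi_\Lambda(w)|
  \leq \Xi_\Lambda(|w|) \leq (1 + r)^\Lambda, \\
  |\Omega_\Lambda(w)| \leq \sum_{\mathbf n \in \mathbf N(\P(\Lambda))}
  \frac{|w|^{\mathbf n}}{\mathbf n!} |\varphi_\P(\mathbf n)|
  = - \Omega_\Lambda(-|w|) \leq - \sum_{x \in \Lambda} \log(1 - r(x)).
\end{gather*}
If also $\sum_{x \in \Lambda} |z(x)| < \infty$, then
$Z_\Lambda(z) / (1 + z)^\Lambda = \Xi_\Lambda(w)$.
\end{theorem}

\subsection{Relation to existing proofs}

Several ingredients below are old. The Kirkwood--Salsburg equation for
multi-body lattice gases is due to Gallavotti and Miracle-Sol\'e
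\cite{gallavotti-miracle-sole}. Bounding its solution order by order, without
requiring a strict contraction, is the approach of \cite{bfp, jansen-kolesnikov},
on which \cite{neumann-i, neumann-ii} also build. Norms of $\ell^1$-type on
observables are familiar from high-temperature analyticity, see for instance
Israel \cite{israel}. Bonds are handled one at a time in
\cite{galvin-et-al, bencs-buys} and \cite[Section~4]{neumann-i}, although there
each step changes the interaction.

The step that shortens the proof is Lemma~\ref{lem:bond}. For $\alpha \geq 1$, the
norm we use is submultiplicative, and \cite{neumann-ii} already points out that
this range needs no partition scheme. For $\alpha < 1$ submultiplicativity fails,
so we use the operator norms of the factors instead. The two cases in
Lemma~\ref{lem:bond} correspond to the two kinds of edges in the scheme of
\cite[Lemma~4.1]{neumann-ii}: those that cover a new vertex and those that do not.
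Since operator norms can simply be multiplied, we never have to record which
edges are of which kind.

Two further layers of \cite{neumann-ii} disappear. We estimate all observables at
once, so correlations need not be factorised into conditional one-point
functions. We also treat the exclusion of two particles from one site as one more
bond, which turns $r$ into $\alpha$ without a separate argument.

\section{Preliminaries on observables and the Kirkwood--Salsburg equation}
\label{sec:prelims}

In this section, $\Lambda \Subset \X$ is fixed.

\subsection{Multiplication by a single bond}

An \emph{observable} is a complex function $F$ on the subsets of $\Lambda$. The
observables
\[
  \sigma_Y(X) := \one_{\{Y \subset X\}}, \qquad Y \subset \Lambda,
\]
are the monomials in the occupation numbers. They form a basis and satisfy
$\sigma_\varnothing = 1$ and $\sigma_Y \sigma_{Y'} = \sigma_{Y \cup Y'}$. Define a
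seminorm on observables by
\[
  N_\alpha\Big( \sum_{Y \subset \Lambda} c_Y \sigma_Y \Big)
  := \sum_{Y \subset \Lambda} |c_Y| \alpha^Y.
\]

\begin{lemma} \label{lem:bond}
For all $E \subset \Lambda$, $c \in \C$ and observables $F$,
\[
  N_\alpha((1 + c \sigma_E) F)
  \leq \max\{|1 + c|,\ 1 + |c| \alpha^S \mid \varnothing \neq S \subset E\}
  \, N_\alpha(F).
\]
\end{lemma}

\begin{proof}
By the triangle inequality, we may take $F = \sigma_Y$. Then
$(1 + c \sigma_E) F = \sigma_Y + c \sigma_{Y \cup E}$. The seminorm of this
observable is $|1 + c| \alpha^Y$ if $E \subset Y$, and
$(1 + |c| \alpha^{E \setminus Y}) \alpha^Y$ otherwise.
\end{proof}

For $\alpha > 0$, the choices $Y = E$ and $Y = E \setminus S$ show that the maximum
is exactly the operator norm.

\subsection{Adding a particle}

For $x \in \X$, inside or outside $\Lambda$, consider the observable
\[
  W_x := \prod_{E \subset \Lambda \setminus \{x\}}
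  (1 + f(\{x\} \cup E) \, \sigma_E).
\]
We apply Lemma~\ref{lem:bond} once to each factor. This produces the factors of
\eqref{eq:Gamma} with $X \subset \{x\} \cup \Lambda$, and the remaining ones are at
least $1$. For $x \in \Lambda$, we also apply the lemma with $c = -1$ and
$E = \{x\}$. The results are
\begin{equation} \label{eq:multipliers}
  N_\alpha(W_x F) \leq \Gamma_\alpha(x) N_\alpha(F) \quad \text{and} \quad
  N_\alpha((1 - \sigma_x) F) \leq (1 + \alpha(x)) N_\alpha(F).
\end{equation}

Since $Z_\Lambda(t)$ has constant term $1$, the \emph{Gibbs average}
\[
  \av{F} := \frac{1}{Z_\Lambda(t)} \sum_{X \subset \Lambda} t^X \kappa(X) F(X)
\]
is a formal power series in $t$. It is linear in $F$, and $\av{1} = 1$.

\begin{lemma} \label{lem:KS}
For $x \in \Lambda$ and $Y \subset \Lambda \setminus \{x\}$, the
Kirkwood--Salsburg equation
\begin{equation} \label{eq:KS}
  \av{\sigma_{\{x\} \cup Y}} = t_x \av{(1 - \sigma_x) W_x \sigma_Y}
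\end{equation}
holds. Moreover,
\begin{equation} \label{eq:rho-average}
  t_x \rho_\Lambda(x, t) =
  \begin{cases}
    \av{\sigma_x} & \text{if } x \in \Lambda, \\
    t_x \av{W_x} & \text{if } x \notin \Lambda.
  \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $\kappa$, we have $\kappa(\{x\} \cup X) = \kappa(X) W_x(X)$
for all $X \subset \Lambda \setminus \{x\}$. After multiplication by
$Z_\Lambda(t)$, both sides of \eqref{eq:KS} are therefore equal to the sum of
$t_x t^X \kappa(\{x\} \cup X)$ over $Y \subset X \subset \Lambda \setminus \{x\}$.
By \eqref{eq:rho}, both sides of \eqref{eq:rho-average} likewise become the sum of
these terms over all $X \subset \Lambda \setminus \{x\}$.
\end{proof}

\section{Proof of the main results} \label{sec:proofs}

For a formal power series $g = \sum_{\mathbf n} g_{\mathbf n} t^{\mathbf n}$ and
$k \in \N_0$, let
\[
  \|g\|_k := \sum_{|\mathbf n| < k} |g_{\mathbf n}| \, |z|^{\mathbf n}
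  \quad \text{and} \quad
  \|g\| := \sup_k \|g\|_k = \sum_{\mathbf n} |g_{\mathbf n}| \, |z|^{\mathbf n}.
\]
These quantities obey the triangle inequality, and
$\|t_x g\|_{k+1} = |z(x)| \, \|g\|_k$.

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\Lambda \Subset \X$. We claim that, for every $k \in \N_0$,
\begin{equation} \label{eq:induction}
  \|\av{F}\|_k \leq N_\alpha(F) \quad \text{for all observables } F.
\end{equation}
For $k = 0$, the left-hand side vanishes. Suppose that the claim holds for $k$. By
linearity and the triangle inequality, it is enough to check it for $k + 1$ on the
basis. For $F = \sigma_\varnothing$, both sides equal $1$. Every other basis element
is $\sigma_{\{x\} \cup Y}$ with $x \in \Lambda$ and
$Y \subset \Lambda \setminus \{x\}$. Using \eqref{eq:KS}, the induction hypothesis,
\eqref{eq:multipliers} and \eqref{eq:criterion}, in this order, we get
\begin{align*}
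  \|\av{\sigma_{\{x\} \cup Y}}\|_{k+1}
  &= |z(x)| \, \|\av{(1 - \sigma_x) W_x \sigma_Y}\|_k \\
  &\leq |z(x)| \, N_\alpha((1 - \sigma_x) W_x \sigma_Y) \\
  &\leq |z(x)| \, (1 + \alpha(x)) \, \Gamma_\alpha(x) \, \alpha^Y \\
  &\leq \alpha(x) \, \alpha^Y = N_\alpha(\sigma_{\{x\} \cup Y}).
\end{align*}
This proves the claim, and hence $\|\av{F}\| \leq N_\alpha(F)$ for all $F$.

Now take $F = \sigma_x$ or $F = W_x$. By \eqref{eq:rho} and \eqref{eq:rho-average},
\[
  \sum_{\mathbf n \in \mathbf N(\Lambda)}
  \frac{|z|^{\delta_x + \mathbf n}}{\mathbf n!} |\varphi(\delta_x + \mathbf n)|
  = \|t_x \rho_\Lambda(x, t)\| \leq
  \begin{cases}
    \alpha(x) & \text{if } x \in \Lambda, \\
    |z(x)| \Gamma_\alpha(x) \leq r(x) & \text{if } x \notin \Lambda.
  \end{cases}
\]
Letting $\Lambda$ increase to $\X \setminus \{x\}$ and to $\X$ bounds the sums in
\eqref{eq:bound-r} and \eqref{eq:bound-alpha}, respectively. These sums dominate,
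term by term, the series under the two suprema. \hfill $\square$

\subsection{Proof of Corollary~\ref{cor:main}}

We use the standard telescoping argument. As $Z$ is affine in $t_x$, \eqref{eq:rho}
gives $Z_{\{x\} \cup \Lambda}(t) = Z_\Lambda(t) (1 + \widehat z_\Lambda(x, t))$ for
$x \notin \Lambda$. For a finite set $\Lambda = \{x_1, \ldots, x_m\}$, it follows
that
\[
  Z_\Lambda = \prod_{j=1}^m (1 + g_j) \quad \text{and} \quad
  M_\Lambda = \sum_{j=1}^m \sum_{l \geq 1} \frac{(-1)^{l-1}}{l} g_j^l,
\]
where $g_j := \widehat z_{\{x_1, \ldots, x_{j-1}\}}(x_j, t)$. We have
$\|g_j\| \leq r(x_j)$ by \eqref{eq:bound-r}, and $\|\cdot\|$ is submultiplicative.
Therefore
\[
  \|Z_\Lambda\| \leq (1 + r)^\Lambda \quad \text{and} \quad
  \|M_\Lambda\| \leq - \sum_{x \in \Lambda} \log(1 - r(x)).
\]
Both bounds pass to infinite $\Lambda$ by monotone convergence. If $\Lambda$ is
$r$-finite, absolute convergence allows us to evaluate
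$Z_\Lambda = \exp(M_\Lambda)$ at $t = z$, and so
$|Z_\Lambda(z)| \geq \e^{-\|M_\Lambda\|} \geq (1 - r)^\Lambda$. \hfill $\square$

\subsection{Proof of Theorem~\ref{thm:polymer}}

As in \cite{neumann-ii}, we verify the condition of Gruber and Kunz
\cite{gruber-kunz}, in the following version due to Fern\'andez and Procacci
\cite{fernandez-procacci}.

\begin{prop}[{\cite[Theorem~2.4]{bfp}}] \label{prop:GK}
Assume that
\begin{equation} \label{eq:GK}
  \sum_{P \in \P(\X) : x \in P} |w(P)| (1 + \alpha)^P \leq \alpha(x)
  \quad \text{for all } x \in \X.
\end{equation}
Let $x \in \Lambda \Subset \X$. Then the terms of $\Omega_\Lambda(w)$ that involve a
polymer containing $x$ have absolute values summing to at most
$\log(1 + \alpha(x))$.
\end{prop}

We also use the alternating sign property
$|\varphi_\P(\mathbf n)| = (-1)^{|\mathbf n| - 1} \varphi_\P(\mathbf n)$, see
\cite[Section~2.1]{bfp} or \cite{scott-sokal}. The estimate needed for
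\eqref{eq:GK} is \cite[Lemma~5.3]{neumann-ii}. We obtain it by repeating our
induction and counting only square-free monomials.

\begin{lemma} \label{lem:square-free}
If $\zeta, A : \X \to [0, \infty)$ satisfy $\zeta \, \Gamma_A \leq A$, then
\[
  \sum_{X \Subset \X : x \in X} \zeta^X |\varphi(X)| \leq \zeta(x) \Gamma_A(x)
  \quad \text{for all } x \in \X.
\]
\end{lemma}

\begin{proof}
Fix $\Lambda \Subset \X$ and put $\|g\|'_k := \sum_{|X| < k} |g_X| \zeta^X$, where
$g_X$ is the coefficient of $t^X$ in $g$. Then
$\|t_x g\|'_{k+1} \leq \zeta(x) \|g\|'_k$. We show by induction that
$\|\av{F}\|'_k \leq N_A(F)$ for all $F$. As before, only
$F = \sigma_{\{x\} \cup Y}$ with $x \notin Y$ needs attention. The series
$t_x \av{\sigma_x W_x \sigma_Y}$ is divisible by $t_x^2$, so it does not affect
$\|\cdot\|'_{k+1}$. Thus \eqref{eq:KS}, the induction hypothesis and
\eqref{eq:multipliers} with $A$ in place of $\alpha$ give
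\[
  \|\av{\sigma_{\{x\} \cup Y}}\|'_{k+1}
  \leq \zeta(x) \|\av{W_x \sigma_Y}\|'_k
  \leq \zeta(x) \Gamma_A(x) A^Y \leq A(x) A^Y,
\]
which closes the induction. The case $Y = \varnothing$ shows that
$\|\av{\sigma_x}\|'_k \leq \zeta(x) \Gamma_A(x)$ for all $k$. By
\eqref{eq:rho-average}, the coefficient of $t^X$ in $\av{\sigma_x}$ is $\varphi(X)$
whenever $x \in X \subset \Lambda$. Let $k \to \infty$ and then
$\Lambda \uparrow \X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polymer}]
The choice of parameters follows \cite{neumann-ii}. Decreasing $\alpha$ only
strengthens the conclusions, so let $\alpha = A (1 - 1/\Gamma_A)$ and put
$\zeta := |\frac{z}{1+z}| (1 + \alpha)$. The first inequality in
\eqref{eq:criterion-polymer} then says that $\zeta \, \Gamma_A \leq A$. Since
$\varphi(x) = \kappa(x) = 1$, removing the term $X = \{x\}$ from the sum in
Lemma~\ref{lem:square-free} leaves
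\[
  \sum_{P \ni x} |w(P)| (1 + \alpha)^P \leq \zeta(x) (\Gamma_A(x) - 1)
  \leq A(x) (1 - 1/\Gamma_A(x)) = \alpha(x).
\]
This is \eqref{eq:GK}.

Let $\Lambda$ be $r$-finite. Summing the bound of Proposition~\ref{prop:GK} over
sites and using monotone convergence, we obtain
\[
  s := \sum_{\mathbf n \in \mathbf N(\P(\Lambda))}
  \frac{|w|^{\mathbf n}}{\mathbf n!} |\varphi_\P(\mathbf n)|
  \leq \sum_{x \in \Lambda} \log(1 + \alpha(x))
  = - \sum_{x \in \Lambda} \log(1 - r(x)).
\]
Hence $\Xi_\Lambda = \exp(\Omega_\Lambda)$ may be evaluated at $w$ and at $-|w|$. The
alternating sign property gives $s = - \Omega_\Lambda(-|w|)$, and so
\[
  (1 - r)^\Lambda \leq \e^{-s} = \Xi_\Lambda(-|w|) \leq |\Xi_\Lambda(w)|
  \leq \Xi_\Lambda(|w|).
\]
Next, \eqref{eq:GK} implies $\sum_{P \ni x} |w(P)| \leq r(x)$. Marking one site in
each polymer therefore gives
$\Xi_\Lambda(|w|) \leq \prod_{x \in \Lambda} (1 + \sum_{P \ni x} |w(P)|)
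\leq (1 + r)^\Lambda$.

Finally, let $\sum_{x \in \Lambda} |z(x)| < \infty$. Comparing the coefficients of
$t^X$ in $Z = \exp(M)$ shows that $\kappa(X)$ is the sum of
$\prod_P \varphi(P)$ over the partitions of $X$ into blocks $P$. We insert this
into $Z_\Lambda(z)$ and sum over the singleton blocks first. With $\mathfrak p$
ranging over the finite families of disjoint polymers of size at least $2$ in
$\Lambda$, we find
\[
  Z_\Lambda(z) = \sum_{\mathfrak p} (1 + z)^{\Lambda \setminus \bigcup \mathfrak p}
  \prod_{P \in \mathfrak p} z^P \varphi(P) = (1 + z)^\Lambda \, \Xi_\Lambda(w).
\]
The rearrangement is justified because $\frac{|z|}{1 + |z|} \leq |\frac{z}{1+z}|$,
so that the same sum with absolute values is at most
$(1 + |z|)^\Lambda \, \Xi_\Lambda(|w|) < \infty$. The product $(1 + z)^\Lambda$
converges absolutely and has no zero factor, so we may divide by it.
\end{proof}

\end{document}
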